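\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arccosh}{arccosh}

\title{The optimal spectral order for inverting\\ sectorial Laplace transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recovery of a function on $[t_0,\Lambda t_0]$ from $N$ values of its sectorial Laplace transform is considered. The least worst-case error of any algorithm is shown to be $e^{-cN}$, up to powers of $N$, with $c$ given explicitly for every sector and every $\Lambda\ge1$. The same exponent governs rational approximation of $e^{tz}$ with poles independent of $t$. The cost of working with inexact values is determined to leading order, and an explicit method attains it.
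\end{abstract}

\section{Introduction}

Evaluating a Laplace transform is often expensive. In a parabolic problem, for example, each value costs one linear solve. One then wants to recover the original on a whole time interval from as few values as possible. This paper determines how many are needed when the transform is sectorial.

Fix $0\le\delta<\pi/2$ and put
$$
\beta=\frac\pi2-\delta,\qquad
\Sigma_\delta=\{0\}\cup\{z:|\arg(-z)|\le\delta\},\qquad W=\bC\setminus\Sigma_\delta .
$$
Let $X\ne\{0\}$ be a complex Banach space and let $U:W\to X$ be holomorphic, with
\begin{equation}\label{class}
\|U(z)\|\le M|z|^{-\mu},\qquad z\in W,
\end{equation}
for some $M>0$ and $\mu\in\bR$. Its original is
\begin{equation}\label{inv}
u(t)=\frac1{2\pi i}\int_\Gamma e^{tz}U(z)\,dz,\qquad t>0,
\end{equation}
where $\Gamma$ runs upwards in $W$ and goes to infinity in two directions of the open left half plane. We wish to approximate $u$ on $[t_0,\Lambda t_0]$ from data $U_1,\dots,U_N$ at nodes $z_k\in W$, with
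\begin{equation}\label{data}
\|U_k-U(z_k)\|\le\rho M|z_k|^{-\mu}.
\end{equation}
This includes relative errors of size $\rho$. Throughout, $N$ counts all nodes, whether or not they form conjugate pairs.

L\'opez-Fern\'andez, Palencia and Sch\"adle \cite{LPS} use the trapezoidal rule on a hyperbola. Their Theorem~1 gives an error $O(e^{-c_1N})$ with
$$
c_1=\frac{\pi d\,\theta}{\arccosh\big(\Lambda/((1-\theta)\sin\alpha)\big)}<\frac{\pi\beta}{2\ln\Lambda},
$$
where $0<\theta<1$ and $0<\alpha-d<\alpha+d<\beta$. Weideman and Trefethen \cite{WT} optimized the hyperbola further, but their exponent is still asymptotic to $\pi\beta/(2\ln\Lambda)$ for large $\Lambda$. For a single time, better rules come from best rational approximation of the exponential \cite{TWS}. The rate of that approximation on $\Sigma_\delta$ was found by Gonchar and Rakhmanov \cite{GR}, and Xue and Zhang \cite{XZ} recently expressed it through a zero of a Legendre function. For a time interval, shared complex poles have been computed by numerical optimization \cite{BG}, and shared real poles have been studied in \cite{DKZ,GS1,GS2}. We know of no earlier determination of the optimal exponent for any $\Lambda>1$.

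We prove the following.
\begin{enumerate}
\item[(i)] There is a linear method with error $N^{O(1)}e^{-cN}$, where $c=c(\delta,\Lambda)$ is given by (\ref{c}). As $\Lambda\to\infty$, $c\sim\pi\beta/\ln\Lambda$, which is twice the exponent above.
\item[(ii)] For every $\delta$, $\Lambda$ and $\mu$, no algorithm has a better exponent, even if it is adaptive and nonlinear. As a consequence, the rate of Gonchar and Rakhmanov is extended from one time to any time interval.
\end{enumerate}

We also consider the amplification of the data errors. The stable variant in \cite[Section~4]{LPS} has error $O(\rho+e^{-c_2N/\ln N})$, with $c_2<\pi\beta/2$. We show that the factor $\ln N$ cannot be removed. The best constant is $\pi\beta$, if powers of $N$ are allowed in front, and an explicit method attains it.

Two limitations should be stated. The nodes in (i) solve a system of $N$ nonlinear equations whose solvability is proved topologically, and we have no formula for them. Also, the power of $N$ in the optimal error is not determined.

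Section~\ref{sec:exp} defines the exponent and identifies it as a conformal modulus. Statements (i) and (ii) are proved in Sections~\ref{sec:method} and~\ref{sec:opt}. Section~\ref{sec:err} treats error propagation, Section~\ref{sec:par} the choice of parameters, and Section~\ref{sec:ill} gives some numerical values.

\section{The exponent}\label{sec:exp}

Put $b=\beta/\pi$ and $\Phi(y)={}_2F_1(-b,1+b;1;y)$. The Taylor coefficients of $\Phi-1$ are negative and have a divergent sum. Hence $\Phi$ has exactly one zero $y_0$ in $(0,1)$, and it is simple. Define $y_\Lambda\in[y_0,1)$ by
\begin{equation}\label{y}
\Lambda=1+D\int_{y_0}^{y_\Lambda}\frac{(y-y_0)^b}{(y(1-y))^{1+b}}\,dy,
\qquad D=\frac{\sin\beta}{\pi\,\Phi(1-y_0)}
\end{equation}
(the proof of Lemma~\ref{modulus} shows that $D>0$), and set
\begin{equation}\label{c}
c=c(\delta,\Lambda)=\pi\,\frac{\cK(1-y_\Lambda)}{\cK(y_\Lambda)},\qquad
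\cK(y)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-y\sin^2\theta}} .
\end{equation}
This is a continuous function of $\delta$. For $\Lambda=1$ it is the exponent of \cite{GR}, in the form given in \cite{XZ}. As $\Lambda\to\infty$ we have $\Lambda\sim(D/b)(1-y_0)^b(1-y_\Lambda)^{-b}$ and $\pi^2/c=\ln(16/(1-y_\Lambda))+o(1)$, so that
\begin{equation}\label{asym}
c=\frac{\pi\beta}{\ln(A_\delta\Lambda)+o(1)},\qquad A_\delta=\frac bD\Big(\frac{16}{1-y_0}\Big)^b .
\end{equation}

We write $q=e^{-c}$. In Sections~\ref{sec:exp}--\ref{sec:opt}, $C$ denotes positive constants depending only on $\delta$, $\Lambda$ and $\mu$. The norm of a bounded holomorphic function is its supremum norm. A Blaschke product of a simply connected domain is a finite Blaschke product composed with a Riemann map.

The exponent has a geometric origin. Originals are holomorphic in the sector
$$
S=\{s\ne0:|\arg s|<\beta\}.
$$
In a convolution $\int_0^1f(s)g(1-s)\,ds$, the first factor lives on $S$ and the second on $1-S$. We glue these two sectors crosswise along $[0,1]$ by means of
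$$
J(v)=\frac{(1+v)^2}{4v}=J(1/v)=1-J(-v),
$$
which maps the unit circle onto $[0,1]$. Let $v_\Lambda\ge1$ satisfy $J(v_\Lambda)=\Lambda$, and define
\begin{gather*}
\Omega=\{|v|<1\}\cup J^{-1}(S),\\
Q=\{0\}\cup\{0<|v|\le1:\ 1-J(v)\notin S\},\qquad K=Q\cup[1,v_\Lambda].
\end{gather*}
The set $Q$ contains $[0,1]$. It is bounded by two smooth arcs, which meet at $0$ and at $1$ without cusps. The complement of $\Omega$ in the sphere is the image of $Q$ under $v\mapsto-1/v$. Thus $\Omega$ is simply connected and $K$ is a continuum in $\Omega$.

\begin{lemma}\label{modulus}
There is a conformal map $\psi$ of $\{q<|w|<1\}$ onto $\Omega\setminus K$, with the inner circle corresponding to $K$.
\end{lemma}

\begin{proof}
The ring $\Omega\setminus K$ is symmetric and meets $\bR$ in $(-1,0)\cup(v_\Lambda,\infty)$. The function $J$ maps its upper half conformally onto the polygon
$$
Z=\{0<\arg s<\beta\}\cup(0,1)\cup\{0<\arg(1-s)<\beta\},
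$$
and maps the two real intervals onto $(-\infty,0)$ and $(\Lambda,\infty)$. The polygon has angles $\pi+\beta$ at $0$ and $1$, and two vertices at infinity of opening $\beta$.

Let $s(y)$ map the upper half plane onto $Z$, taking $y=0$ to the lower infinite vertex, $y=1$ to the upper one and $y=\infty$ to $0$. By the Schwarz--Christoffel formula,
$$
s'(y)=D_*(y-y_*)^b(y(1-y))^{-1-b},\qquad s(y_*)=1,
$$
for some $0<y_*<1$ and $D_*>0$. Near $y=0$, $s(y)$ is a constant plus $y^{-b}$ times a holomorphic function. The two adjacent sides lie on lines through this constant, which must therefore be $1$. In the same way, the constant at $y=1$ is $0$. So the Hadamard finite parts of $\int_0^{y_*}s'$ and $\int_{y_*}^1s'$ are $0$ and $-1$.

By Euler's integral for ${}_2F_1$, continued in its parameters, these finite parts are a nonzero multiple of $\Phi(y_*)$ and $-\pi D_*\Phi(1-y_*)/\sin\beta$, respectively. Hence $y_*=y_0$, $D_*=D$ and $s(y_\Lambda)=\Lambda$. Reflection in $(-\infty,0)\cup(y_\Lambda,1)$ identifies $\Omega\setminus K$ with the Teichm\"uller ring $\bC\setminus([0,y_\Lambda]\cup[1,\infty))$. That ring is equivalent to an annulus whose radii have logarithmic ratio (\ref{c}); see \cite[Chapter~4]{Ahl}.
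\end{proof}

\begin{lemma}\label{iso}
The relation $h(J(v))=\phi(v)+\phi(1/v)$ defines an isomorphism $\phi\mapsto h$ of $H^\infty(\Omega)$ onto $H^\infty(S)$. For $0<|v|<1$,
\begin{equation}\label{phi}
\phi(v)=\frac{1-v^2}{8\pi v}\int_0^1\frac{h(s)}{J(v)-s}\,\frac{ds}{\sqrt{s(1-s)}} .
\end{equation}
\end{lemma}

\begin{proof}
If $h(J(e^{i\theta}))$ has Fourier coefficients $h_j=h_{-j}$, the substitution $s=J(e^{i\theta})$ shows that the right side of (\ref{phi}) equals $h_0/2+\sum_{j\ge1}h_jv^j$. So each $\phi\in H^\infty(\Omega)$ gives an $h\in H^\infty(S)$ with $\|h\|\le2\|\phi\|$, and (\ref{phi}) holds.

Conversely, given $h$, define $\phi$ in the disc by (\ref{phi}) and put $\sigma=J(v)$. The factor before the integral has modulus $|\sigma(\sigma-1)|^{1/2}/(2\pi)$. Replace $[0,1]$ by the legs of the isosceles triangle with that base and base angles $\beta/2$, on the side of $\bR$ opposite to $\sigma$. On the leg at $0$ we have $|\sigma|+|s|\le C|\sigma-s|$, so this leg contributes at most
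$$
C\|h\|\,|\sigma(\sigma-1)|^{1/2}\int_0^1\frac{dx}{(|\sigma|+x)\sqrt x}\le C\|h\| .
$$
The other leg is symmetric. Since $h\circ J$ is holomorphic near every point $v\ne-1$ of the unit circle, $\phi$ extends across these points. The formula $\phi(v)=h(J(v))-\phi(1/v)$ then continues it to $\Omega$, with $\|\phi\|\le C\|h\|$.
\end{proof}

The next lemma is of a type familiar from the theory of widths \cite{Ero,FM}.

\begin{lemma}\label{ring}
Let $\phi\in H^\infty(\Omega)$, $\|\phi\|\le1$, and $\phi(\psi(w))=\sum_{j=-\infty}^\infty a_jw^j$. Let $n\ge1$.
\begin{enumerate}
\item[(a)] If $a_0=\dots=a_{n-1}=0$, then $\max_K|\phi|\le Cnq^n$.
\item[(b)] If $\phi$ is a Blaschke product of degree at most $n$, then $\max_K|\phi|\ge q^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|a_j|\le1$. The integral of $|\phi'|^2$ over the inside of the curve $\psi(|w|=r)$ is $\pi\sum_j j|a_j|^2r^{2j}$, and it is nonnegative. Letting $r\downarrow q$ gives
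$$
\sum_{j\ge1}j|a_{-j}|^2q^{-2j}\le\sum_{j\ge n}jq^{2j}\le Cnq^{2n}.
$$
On $|w|=r=q^{1-1/(2n)}$, the Cauchy--Schwarz inequality bounds $|\phi\circ\psi|$ by
$$
\sum_{j\ge n}r^j+C\sqrt n\,q^n\Big(\sum_{j\ge1}(q/r)^{2j}\Big)^{1/2}\le Cnq^n.
$$
The maximum principle gives (a).

(b) The mean of $\ln|\phi\circ\psi|$ on $|w|=r$ tends to $0$ as $r\uparrow1$. Its derivative with respect to $\ln r$ is the number of zeros inside $\psi(|w|=r)$, which is at most $n$. So the mean is at least $n\ln r$. Let $r\downarrow q$.
\end{proof}

\section{The numerical method}\label{sec:method}

\begin{theorem}\label{upper}
For every $N\ge2$ there are nodes $z_1,\dots,z_N\in W$ and weights $\omega_k(t)\in\bC$, independent of $X$, $M$ and $\rho$, such that (\ref{class}) and (\ref{data}) imply
\begin{equation}\label{main}
\Big\|u(t)-\sum_{k=1}^N\omega_k(t)U_k\Big\|\le Mt_0^{\mu-1}N^C\big(e^{-cN}+\rho\,e^{cN}\big),
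\qquad t_0\le t\le\Lambda t_0 .
\end{equation}
\end{theorem}

Thus the rate $e^{-cN}$ is reached as soon as the data carry twice as many correct digits as are wanted in the result.

Replacing $U(z)$ by $U(z/t_0)/(Mt_0^\mu)$, we assume from now on that $M=t_0=1$. Four lemmas are needed. The first is the usual duality of optimal recovery \cite{MR}. For nodes $\mathbf z=(z_1,\dots,z_N)$, let $E(\mathbf z,\rho)$ be the supremum of $|u(t)|$ over $1\le t\le\Lambda$ and all scalar $U=z^{-\mu}F$ with $\|F\|\le1$ and $\max_k|F(z_k)|\le\rho$.

\begin{lemma}\label{dual}
If $\rho>0$, there are weights such that, for $1\le t\le\Lambda$ and all $U$ satisfying (\ref{class}),
$$
\Big\|u(t)-\sum_k\omega_k(t)U(z_k)\Big\|\le E(\mathbf z,\rho),\qquad
\sum_k|\omega_k(t)z_k^{-\mu}|\le E(\mathbf z,\rho)/\rho .
$$
\end{lemma}

\begin{proof}
Give $H^\infty(W)\times\bC^N$ the norm $\max(\|F\|,\max_k|y_k|/\rho)$. On the subspace where $y_k=F(z_k)$ for all $k$, the functional $u(t)$ has norm at most $E(\mathbf z,\rho)$. Extend it by the Hahn--Banach theorem, and let $\omega_k(t)z_k^{-\mu}$ be the coefficient of $y_k$. This settles the scalar case. For general $X$, compose $U$ with functionals on $X$.
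\end{proof}

The second lemma is the argument of Fisher and Micchelli \cite{FM}.

\begin{lemma}\label{borsuk}
Let $V$ be conformally equivalent to a disc. Let $\lambda_1,\dots,\lambda_n$ be linear functionals on $H^\infty(V)$ that are continuous under bounded pointwise convergence of sequences. Then some Blaschke product of degree at most $n$ is annihilated by all of them.
\end{lemma}

\begin{proof}
Fix $n+1$ points of $V$. For a unit vector $y\in\bC^{n+1}$, the Pick--Nevanlinna theorem says that the function of least norm with values $y$ at these points is unique, and is a positive multiple of a Blaschke product $B_y$ of degree at most $n$. The least norm is continuous in $y$. By uniqueness and Montel's theorem, $y\mapsto B_y$ is odd and continuous for locally uniform convergence. By the Borsuk--Ulam theorem, the map $y\mapsto(\lambda_j(B_y))_j\in\bC^n$ has a zero.
\end{proof}

\begin{lemma}\label{beurling}
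Let $\phi$ be holomorphic with $|\phi|\le1$ for $|v-v_0|<\ell$. Suppose that $|\phi|\le\eps$, where $0<\eps\le1$, on an arc joining $v_0$ to the boundary of this disc. Then $|\phi|\le4\eps$ for $|v-v_0|<\ell/(1+\ln^2\eps)$.
\end{lemma}

\begin{proof}
By Beurling's projection theorem \cite[Chapter~3]{Ahl}, the harmonic measure of the arc at $v$ is at least $1-(4/\pi)\sqrt{|v-v_0|/\ell}$. The two-constants theorem gives $|\phi(v)|\le e^{4/\pi}\eps$.
\end{proof}

The last lemma uses a Frostman shift to separate the zeros of a Blaschke product.

\begin{lemma}\label{shift}
Let $B$ be a Blaschke product of $W$ of degree $N\ge1$, and let $0<\eta\le1/2$. There is $a\in(0,\eta)$ such that $B_a=(B-a)/(1-aB)$ has $N$ distinct zeros $z_k$ and
\begin{equation}\label{lagr}
|B_a|\le2(|B|+\eta),\qquad |L_k|\le32N(1+|B|/\eta).
\end{equation}
Here $\chi_k$ is a Blaschke factor vanishing at $z_k$, and $L_k$ is the multiple of $B_a/\chi_k$ with $L_k(z_k)=1$.
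\end{lemma}

\begin{proof}
The $N$ open discs of radius $\eta/(2N)$ centered at $(2j-1)\eta/(2N)$, $1\le j\le N$, are disjoint, and $B$ has at most $N-1$ critical values. Let $a$ be the center of a disc that contains none. The first inequality is clear, and $B_a$ has no critical value of modulus less than $r=\eta/(4N)$.

Use $\xi=\chi_k$ as a coordinate and put $d=|dB_a/d\xi|$ at $\xi=0$, so that $|L_k|=|B_a|/(d|\xi|)$. The branch of $B_a^{-1}$ fixing $0$ is univalent on the disc of radius $r$. By Koebe's theorem its image contains the disc $|\xi|<r/(4d)$. On this disc Schwarz's lemma gives $|L_k|\le4$. Outside it, $|L_k|\le4|B_a|/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
We may assume that $N$ is large, since zero weights suffice for bounded $N$. For $B\in H^\infty(W)$, let $\cE(B)$ be the supremum of $|u(t)|$ over $1\le t\le\Lambda$ and all scalar $U=z^{-\mu}BG$ with $\|G\|\le1$. This is a seminorm, $\cE(BG)\le\|G\|\,\cE(B)$, and $\cE(1)\le C$.

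\emph{Step 1: choice of $B$.} Fix integers $\nu\ge0$ and $p$ with $\mu+\nu\ge4$ and $p\ge\mu+\nu+1$. The function $P(z)=(1+\sqrt z)^{-4}$ satisfies
$$
(1+|z|)^2\le|1/P(z)|\le4(1+|z|)^2,\qquad z\in W.
$$
Given $B\in H^\infty(W)$, let $f$ be the original of $BP$. It is holomorphic in $S$. Taking for $\Gamma$ two rays from the origin on which $\real(sz)\le0$, we get $|f(s)|\le\|B\|$ in $S$. Let $\phi$ correspond by Lemma~\ref{iso} to
$$
h(s)=\frac{\sqrt s}{1+s}\,f(s).
$$
Put $n=N-p-1$ and impose the following $N$ linear conditions on $B$:
\begin{itemize}
\item $\phi$ vanishes at $0$ to order at least $p+1$;
\item the coefficients of $w^0,\dots,w^{n-1}$ in the Laurent series of $\phi(\psi(w))/\psi(w)^{p+1}$ vanish.
\end{itemize}
By dominated convergence, Lemma~\ref{borsuk} applies. It gives a Blaschke product $B$ of degree at most $N$ satisfying these conditions. Then $\phi(v)/v^{p+1}$ is holomorphic and bounded by $C$ in $\Omega$, and Lemma~\ref{ring}(a) yields
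\begin{equation}\label{small}
|\phi(v)|\le CNq^N|v|^{p+1},\qquad v\in K.
\end{equation}
By Lemma~\ref{beurling}, $|\phi|\le CNq^N$ within distance $1/(CN^2)$ of $K$. For $v\in[1,v_\Lambda]$, both $v$ and $1/v$ lie in $K$. Since $h(J(v))=\phi(v)+\phi(1/v)$ and $J^{-1}$ is H\"older continuous with exponent $1/2$, it follows that
\begin{equation}\label{fsmall}
|f(s)|\le CNq^N,\qquad 1\le s\le\Lambda+\ell,\quad \ell=N^{-5}.
\end{equation}

\emph{Step 2: estimate of $\cE(B)$.} Let $U=z^{-\mu}BG$ with $\|G\|\le1$, and let $g$ be the original of $z^{-\mu-\nu}G/P$. Taking for $\Gamma$ two rays as before, joined by an arc of radius $1/(1+|s|)$, we get $|g(s)|\le C(1+|s|)^{\mu+\nu-1}$ in $S$. By the convolution theorem, $u=(f*g)^{(\nu)}$.

Let $1\le t\le\Lambda+\ell$. The function $H(s)=(1+s)\sqrt{1-s}\,g(t-s)$ is holomorphic in $1-S$, where $|H(s)|\le C(1+|s|)^p$. The substitution $s=J(e^{i\theta})$ gives
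$$
\int_0^1f(s)g(t-s)\,ds=\int_0^1\frac{h(s)H(s)}{\sqrt{s(1-s)}}\,ds
=\int_{|v|=1}\phi(v)H(J(v))\,\frac{dv}{iv}.
$$
In $\{|v|<1\}\setminus Q$ the last integrand is holomorphic and bounded, because $|H(J(v))|\le C|v|^{-p}$ and $|\phi(v)|\le C|v|^{p+1}$. By Cauchy's theorem we may integrate its boundary values over $\partial Q$ instead. Then (\ref{small}) bounds the integral by $CNq^N$. The integral over $[1,t]$ is bounded by (\ref{fsmall}). Hence $|f*g|\le CNq^N$ on $[1,\Lambda+\ell]$.

The function $f*g$ is holomorphic and bounded by $C$ in a fixed neighborhood of $[1,\Lambda]$. Apply Lemma~\ref{beurling} in the disc of radius $\ell$ about $t\in[1,\Lambda]$, and then Cauchy's estimate for the derivative of order $\nu$. We obtain
\begin{equation}\label{EB}
\cE(B)\le CN^{1+7\nu}q^N .
\end{equation}

\emph{Step 3: nodes and weights.} Extra Blaschke factors do not increase $\cE(B)$, so we may take $B$ of degree exactly $N$. Let $z_k$ be the nodes of Lemma~\ref{shift} with $\eta=q^N$. Then $\cE(B_a)\le2\cE(B)+2\eta\,\cE(1)\le N^Cq^N$.

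Suppose that $\|F\|\le1$ and $|F(z_k)|\le q^{2N}$ for all $k$. By (\ref{lagr}), $F_0=\sum_kF(z_k)L_k$ has norm at most $64N^2q^N$. Also $F-F_0=B_aG$ with $\|G\|\le1+\|F_0\|$. Therefore
$$
\cE(F)\le\|F_0\|\,\cE(1)+(1+\|F_0\|)\,\cE(B_a)\le N^Cq^N .
$$
This shows that $E(\mathbf z,q^{2N})\le N^Cq^N$, and Lemma~\ref{dual} gives (\ref{main}).
\end{proof}

\section{Optimality}\label{sec:opt}

By an \emph{algorithm} we mean any deterministic procedure that selects $N$ nodes, each possibly depending on the data already received, and returns an approximation to $u$. Its \emph{error} is the supremum of the norm of the difference over $t_0\le t\le\Lambda t_0$ and over all $U$ and $U_k$ satisfying (\ref{class}) and (\ref{data}).

Let $\mathbf z$ be the nodes selected when all data are zero. A scalar $U$ admitted in the definition of $E(\mathbf z,\rho)$, multiplied by a unit vector of $X$, is compatible with zero data, and so is its negative. Hence, for $M=t_0=1$,
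\begin{equation}\label{fool}
\text{the error of the algorithm is at least }E(\mathbf z,\rho).
\end{equation}

\begin{theorem}\label{lower}
Every algorithm with $N\ge2$ nodes has error at least
$$Mt_0^{\mu-1}N^{-C}e^{-cN},$$
even for $\rho=0$.
\end{theorem}

Together with Theorem~\ref{upper}, this determines the optimal exponent for all values of the parameters.

\begin{proof}
Fix an integer $\nu\ge\max(2,|\mu|)$ and points $z_1,\dots,z_N\in W$, repetitions allowed. Let $\eps_0$ be the supremum of $\max_{[1,\Lambda]}|u|$ over the scalar $U$ that vanish at these points, with multiplicity, and satisfy
\begin{equation}\label{strong}
|U(z)|\le\min(|z|^\nu,|z|^{-\nu}),\qquad z\in W.
\end{equation}
By (\ref{fool}), it suffices to prove that $\eps_0\ge N^{-C}q^N$. Adding points only decreases $\eps_0$, so we may assume that $N$ is large. We may also assume that $\eps_0\le q^N$. Put $\eps=\max(\eps_0,q^{2N})$ and $p=2\nu+1$.

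\emph{Step 1: choice of $f$.} For $\phi\in H^\infty(\Omega)$, take $h$ from Lemma~\ref{iso} and set
$$
f(s)=h(s)\,s^{-1/2}(1+s)^{-p}.
$$
Rotating the ray of integration in $S$ continues the Laplace transform $F$ of $f$ to $W$. By Lemma~\ref{borsuk} there is a Blaschke product $\phi$ of $\Omega$, of degree at most $N+2\nu+p$, such that $F$ vanishes at the given points and
\begin{equation}\label{moments}
\int_0^\infty f(s)s^j\,ds=0\quad(0\le j<2\nu),\qquad
\int_0^1\frac{f(s)s^j}{\sqrt{1-s}}\,ds=0\quad(0\le j<p).
\end{equation}
Lemma~\ref{ring}(b) gives
\begin{equation}\label{big}
\max_K|\phi|\ge q^N/C.
\end{equation}

For $z\in W$, integrate along a ray on which $\real(zs)>0$. Taylor's formula for $e^{-zs}$ and the first set of conditions in (\ref{moments}) give $|F(z)|\le C\min(1,|z|^{2\nu})$. Suppose that $g$ has a transform $G$ with $|G(z)|\le T|z|^{-\nu}$ in $W$. Then $FG/(CT)$ satisfies (\ref{strong}), and so
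\begin{equation}\label{test}
|(f*g)(t)|\le CT\eps,\qquad 1\le t\le\Lambda .
\end{equation}
We use this to show that $|\phi|\le N^C\eps$ on $K$.

\emph{Step 2: the set $Q$.} Let $v$ be an interior point of $Q$, at distance $d$ from $\partial Q$. Put $\sigma=J(v)$ and $\tau=\sigma-1$, so that $-\tau\notin\overline S$. The identity
$$|J(v)-J(v')|=\frac{|v-v'|\,|1-vv'|}{4|vv'|}$$
gives $\dist(-\tau,\overline S)\ge d^2/4$. Also $|\tau|\le1/d$. Hence
$$
1+|x|\le Cd^{-3}|x+\tau|,\qquad x\in S.
$$
Take $g(x)=x^{\nu-1/2}/(x+\tau)$. Its derivatives of order less than $\nu$ vanish at $0$. The derivative $g^{(\nu)}$ is a fixed linear combination of the functions $x^{j-1/2}(x+\tau)^{-j-1}$, $0\le j\le\nu$, so its integral in absolute value along any ray of $S$ is at most $Cd^{-C}$. Integration by parts shows that (\ref{test}) holds with $T=Cd^{-C}$.

By the second set of conditions in (\ref{moments}), every polynomial $\Pi$ of degree at most $p$ satisfies
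$$
\int_0^1\frac{f(s)\Pi(s)}{(\sigma-s)\sqrt{1-s}}\,ds=\Pi(\sigma)I,\qquad
I=\int_0^1\frac{f(s)}{(\sigma-s)\sqrt{1-s}}\,ds .
$$
Taking $\Pi=(1-s)^\nu$, and then $\Pi=(1+s)^p$ in (\ref{phi}), we find
$$
(f*g)(1)=(-\tau)^\nu I,\qquad \phi(v)=\frac{1-v^2}{8\pi v}(1+\sigma)^pI .
$$
It follows that $|\phi(v)|\le Cd^{-C}\eps$.

Let $m_Q=\max_Q|\phi|$ be attained at $v_0$, and suppose that $m_Q>\eps$. By Lemma~\ref{beurling}, $|\phi|\le4m_Q$ in a disc of radius $1/(CN^2)$ about $v_0$. By Cauchy's estimate, $|\phi|\ge m_Q/2$ in a concentric disc of comparable radius. As $Q$ has no cusps, this disc contains a point of $Q$ with $d\ge1/(CN^2)$. So in all cases $m_Q\le N^C\eps$.

\emph{Step 3: the segment $[1,v_\Lambda]$.} Suppose that $\Lambda>1$, and take $G=z^{-\nu}$ in (\ref{test}). Then $f*g$ is a primitive of $f$ of order $\nu$. It is bounded by $C\eps$ on $[1,\Lambda]$ and by $C$ in a fixed neighborhood. Lemma~\ref{beurling} and Cauchy's estimate give $|f|\le CN^{2\nu}\eps$ on $[1,\Lambda]$. For $v\in[1,v_\Lambda]$ we have $1/v\in Q$, and therefore
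$$
|\phi(v)|\le|h(J(v))|+m_Q\le N^C\eps.
$$

Comparison with (\ref{big}) gives $\eps\ge N^{-C}q^N$. For large $N$ this exceeds $q^{2N}$, so $\eps=\eps_0$.
\end{proof}

The two theorems also solve the problem of rational approximation with shared poles.

\begin{corollary}\label{rational}
Let $0\le\delta<\pi/2$, $\Lambda\ge1$, and
$$
R_N=\inf_{Q_N}\ \sup_{1\le t\le\Lambda}\ \inf_{P_N}\ \sup_{z\in\Sigma_\delta}\Big|e^{tz}-\frac{P_N(z)}{Q_N(z)}\Big|,
$$
where $P_N$ and $Q_N\ne0$ are polynomials of degree at most $N$. Then
$$\lim_{N\to\infty}R_N^{1/N}=e^{-c(\delta,\Lambda)}.$$
\end{corollary}

\begin{proof}
Let $\delta<\delta'<\pi/2$ and $\sigma\in\Sigma_\delta$. The transform $1/(z-\sigma)$ of $e^{t\sigma}$ satisfies (\ref{class}) outside $\Sigma_{\delta'}$, with $\mu=1$ and $M=1/\sin(\delta'-\delta)$. Theorem~\ref{upper} turns it into the rational function $\sum_k\omega_k(t)/(z_k-\sigma)$ of $\sigma$. Hence $\limsup R_N^{1/N}\le e^{-c(\delta',\Lambda)}$, and we let $\delta'\downarrow\delta$.

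Conversely, suppose that rational functions $r_t$ with denominator $Q_N$ have errors at most $R$. They are bounded on $\Sigma_\delta$, hence also near infinity. Let $U$ satisfy (\ref{strong}) with $\nu=2$ and vanish at the zeros of $Q_N$ in $W$. Then $r_tU$ is holomorphic in $W$ and has integral zero along $\partial W$. Thus
$$
|u(t)|=\frac1{2\pi}\Big|\int_{\partial W}(e^{tz}-r_t(z))U(z)\,dz\Big|\le CR .
$$
The proof of Theorem~\ref{lower} gives $R\ge N^{-C}q^N$.
\end{proof}

\section{Error propagation}\label{sec:err}

The bound (\ref{main}) lets the data errors grow by a factor of about $e^{cN}$. We now ask how many nodes are needed to reach accuracy $e^{-m}$ when the growth is limited to $e^\kappa$. In this section and the next, $\delta>0$, $\mu=1$ and $M=t_0=1$. \emph{The constants $C$ now depend only on $\delta$.} We use the formula
\begin{equation}\label{green}
\int_{-\infty}^\infty\artanh\frac{\cos\varphi}{\cosh y}\,dy=\pi\Big(\frac\pi2-\varphi\Big),\qquad0\le\varphi\le\frac\pi2,
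\end{equation}
which follows by differentiation in $\varphi$. Its integrand is the Green function of the right half plane at two points with arguments $0$ and $\varphi$ and with ratio of moduli $e^y$.

Let $1\le\kappa\le m$ and set
\begin{gather*}
\gamma=1+2b,\qquad \cG(y)=\artanh\frac{\cos(\pi/(2\gamma))}{\cosh(y/\gamma)},\qquad
r=\frac\kappa\Lambda,\qquad R=\frac{4m}{\sin^2\beta},\\
\Delta=\frac{\pi\beta}m,\qquad n=\Big\lceil\frac{\ln(R/r)}\Delta\Big\rceil,\qquad
n'=\Big\lceil\frac4\Delta+\frac m{\cG(0)}\Big\rceil,\qquad x_j=re^{j\Delta}.
\end{gather*}
Define a Blaschke product of $W$, of degree $N=n+1+2n'$, by
$$
B=(B_0B_n)^{n'}\prod_{j=0}^nB_j,\qquad B_j(z)=\frac{z^{1/\gamma}-x_j^{1/\gamma}}{z^{1/\gamma}+x_j^{1/\gamma}} .
$$
Geometrically spaced zeros go back to Newman \cite{New}, and the reinforcement of the ends to Ganelius \cite{Gan}. Take $a$, $z_k$, $\chi_k$ and $L_k$ from Lemma~\ref{shift} with $\eta=e^{-m-\kappa}$. The nodes are thus the roots of $B(z)=a$, which is a polynomial equation in $z^{1/\gamma}$. Let $\Gamma$ consist of the right half of the circle $|z|=r$, the segments $\pm i[r,R]$, and the rays $\pm iR+xe^{\pm i(\pi-\delta)}$, $x\ge0$. The weights are
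$$
\omega_k(t)=\frac{z_k}{2\pi i}\int_\Gamma e^{tz}\big(1-|\chi_k(z)|^2\big)L_k(z)\,\frac{dz}z .
$$

\begin{theorem}\label{explicit}
This method uses
\begin{equation}\label{count}
N\le\frac m{\pi\beta}\Big(\ln\frac{\Lambda m}\kappa+C\Big)
\end{equation}
nodes. For every $\rho\ge0$, its error on $[1,\Lambda]$ is at most $CN^3(e^{-m}+\rho e^\kappa)$.
\end{theorem}

\begin{proof}
The bound (\ref{count}) follows from the definitions. We have $-\ln|B_j(\pm ie^y)|=\cG(y-\ln x_j)$, and $\int_\bR\cG=\pi\beta$ by (\ref{green}). Since $\cG$ is even and decreases on $[0,\infty)$,
$$
\sum_{j=-\infty}^\infty\cG(y-\ln x_j)\ge m-\cG(0).
$$
The convexity of $\artanh$ gives $\cG(y')\le2e^{-(y'-y)/\gamma}\cG(y)$ for $y'\ge y\ge0$, and hence $\int_y^\infty\cG\le4\cG(y)$. So, if $r\le e^y\le R$, the terms with $j>n$ add up to at most $(4/\Delta)\cG(y-\ln x_n)$, and those with $j<0$ to at most $(4/\Delta)\cG(y-\ln x_0)$. The extra factors of $B$ compensate for both sums, with $m/\cG(0)$ factors to spare at each end. Therefore $|B|\le Ce^{-m}$ on the segments. On the half circle, $|B(z)|\le|B(ir)|\le Ce^{-2m}$ and $|e^{tz}|\le e^\kappa\le e^m$.

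The discs of radius $R\sin\beta$ about $\pm iR$ lie in $W$ and contain no zero of $B$. Harnack's inequality gives, on the rays,
$$
-\ln|B|\ge m-C-\frac{2mx}{R\sin\beta}=m-C-\frac x2\sin\beta .
$$
This also holds outside the discs, where the right side is negative. On the rays $|e^{tz}|\le e^{-x\sin\beta}$. Since $\ln(R/r)\le CN$, we conclude that
\begin{equation}\label{ints}
\int_\Gamma|e^{tz}B(z)|\,\Big|\frac{dz}z\Big|\le CNe^{-m},\qquad
\int_\Gamma|e^{tz}|\,\Big|\frac{dz}z\Big|\le CNe^\kappa .
\end{equation}

For $F=zU$ we use Osipenko's interpolation estimate \cite{Osi},
$$
\Big\|F(z)-\sum_k\big(1-|\chi_k(z)|^2\big)L_k(z)F(z_k)\Big\|\le|B_a(z)| .
$$
To check it, map $W$ onto the disc $|\xi|<1$ with $z\mapsto0$, and apply the residue theorem to $F/(\xi B_a)$ on the unit circle. By (\ref{inv}), (\ref{lagr}) and (\ref{ints}), the error for exact data is at most $CNe^{-m}$, and $\sum_k|\omega_k(t)/z_k|\le CN^3e^\kappa$.
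\end{proof}

The next theorem shows that (\ref{count}) is sharp, including its leading constant.

\begin{theorem}\label{noise}
Let $1\le\kappa\le m$ and $\kappa\ge\ln(Nm)$. Suppose that an algorithm with $N\ge1$ nodes has error at most $e^{-m}/(8N)$ on $[1,\Lambda]$ when $\rho=e^{-m-\kappa}$. Then
$$
N\ge\frac m{\pi\beta}\Big(\ln\frac{\Lambda m}\kappa-C\Big).
$$
\end{theorem}

\begin{proof}
Rescale time so that the interval is $[1/\Lambda,1]$, and take the nodes $\mathbf z$ of (\ref{fool}). Let $B$ be a Blaschke product of $W$ whose zeros are the distinct nodes.

\emph{Step 1: $B$ is small on a vertical line.} Lemma~\ref{dual} at the time $t=1$ gives weights with $\sum_k|\omega_k/z_k|\le e^\kappa$ and error at most $e^{-m}$ for exact data. Put
$$
\Theta(z)=B(z)e^{-2\sqrt{mz}},\qquad U_\sigma(z)=\frac{\Theta(z)-\Theta(\sigma)}{z-\sigma},\qquad
r(\sigma)=\sum_k\frac{\omega_k}{z_k-\sigma},
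$$
where $\real\sigma>0$, $|\sigma|\le m/4$ and $\sigma$ is not a node. Since $|\Theta|\le1$, we have $|zU_\sigma|\le C$ outside the disc $|z-\sigma|<\frac12|\sigma|\sin\beta$, and hence also inside it.

Invert $U_\sigma$ along the path $\sqrt z=\sqrt m+xe^{\pm i(\pi-\delta)/2}$, $x\ge0$. On this path $|z|\ge m$ and $|e^z\Theta(z)|\le e^{-m-x^2\sin\beta}$. So the original at $t=1$ differs from $-\Theta(\sigma)e^\sigma$ by at most $Ce^{-m}$. The quadrature rule returns $-\Theta(\sigma)r(\sigma)$. Consequently
$$
|\Theta(\sigma)|\,|e^\sigma-r(\sigma)|\le Ce^{-m}.
$$

Let $C_1=C_1(\delta)\ge1$ be large. Choose $x_*\in[C_1\kappa,C_1\kappa+1]$ at distance at least $1/(2N+2)$ from every $\real z_k$. If $\real\sigma=x_*$ and $|\sigma|\le m/4$, then $|r(\sigma)|\le2Nme^\kappa\le2e^{2\kappa}$, and so $|\Theta(\sigma)|\le e^{-m}$. On the rest of the line, $3\real\sqrt{m\sigma}\ge m$. Hence $|B(z)e^{-3\sqrt{mz}}|\le e^{-m}$ on the whole line $\real z=x_*$. This function is bounded by $1$ in $W$, and the two-constants theorem gives
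\begin{equation}\label{Bsmall}
|B(z)|\le\exp\big(-m(1-\theta/\beta)+3\sqrt{m|z|}\big),\qquad z=x_*+ye^{\pm i(\pi/2+\theta)},
\end{equation}
for $y>0$ and $0\le\theta\le\beta$.

\emph{Step 2: an original that the nodes do not detect.} By Lemma~\ref{borsuk}, there is a Blaschke product $u$ of $S$, of degree at most $N$, whose transform $U$ vanishes at the nodes. The variation of $u$ along $\partial S$ is at most $2\pi N$. Integration by parts along the two rays of $\partial S$ gives $|zU|\le1+2\pi N\le8N$ in $W$. By (\ref{fool}),
\begin{equation}\label{early}
|u(t)|\le e^{-m},\qquad 1/\Lambda\le t\le1 .
\end{equation}

Now let $1\le t\le m/x_*$ and $Y=m/(t\sin\beta)$. In the coordinates of (\ref{Bsmall}), take for $\Gamma$ the segment $\theta=0$, $y\le Y$, the arcs $y=Y$, and the rays $\theta=\beta$, $y\ge Y$. On $\Gamma$ we have $|U|\le CN|B|$. The segment and the arcs have length at most $Cm$, and on them $|z|\le Cm/t$ and $|e^{tz}|\le e^{tx_*-m\theta/\beta}$. On the rays, $|e^{tz}|=e^{tx_*-m-t(y-Y)\sin\beta}$. Thus
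$$|u(t)|\le CNm\exp(-m+tx_*+Cm/\sqrt t).$$
As $\ln(Nm)\le\kappa\le x_*$, this gives
\begin{equation}\label{late}
-\ln|u(t)|\ge m-Ctx_*-Cm/\sqrt t,\qquad 1\le t\le m/x_* .
\end{equation}

Finally, apply (\ref{green}) in the variable $t^{\pi/(2\beta)}$. Each factor of $u$ contributes at most $\pi\beta$ to $\int_0^\infty-\ln|u(t)|\,dt/t$. Integrating (\ref{early}) and (\ref{late}), we obtain
$$
\pi\beta N\ge m\ln\Lambda+m\ln(m/x_*)-Cm .
$$
If $m<x_*$, this follows from (\ref{early}) alone. Since $x_*\le C\kappa$, the proof is complete.
\end{proof}

\begin{remark}
Theorem~\ref{noise} also applies to purely relative errors, after changing $\rho$ and the error by a factor of $2$. Run the algorithm on the data $1/(2z_k)$, and replace $\pm U$ by $(1/z\pm U)/2$ in the argument for (\ref{fool}).
\end{remark}

\section{The choice of parameters}\label{sec:par}

Theorem~\ref{explicit} leaves $\kappa$ free. If the data are accurate enough, one takes $\kappa=m$. The exponent is then at least $\pi\beta/(\ln\Lambda+C)$. By (\ref{asym}), this is optimal to leading order on long intervals.

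If nothing is known about $\rho$, one takes $\kappa=1$. For fixed $\Lambda$, the error is then at most
\begin{equation}\label{stable}
CN^3\Big(\rho+\exp\Big(-(\pi\beta-o(1))\frac N{\ln N}\Big)\Big).
\end{equation}
The exponent is twice that of the stable variant in \cite{LPS}, at the price of the factor $N^3$. It cannot be improved.

\begin{corollary}
Let $\Lambda\ge1$, $A\ge0$ and $c_2>\pi\beta$. For large $N$, no algorithm with $N$ nodes has error at most $N^A(\rho+e^{-c_2N/\ln N})$ for all $\rho>0$. In particular, no bound of the form $O(\rho+e^{-c_3N})$, with $c_3>0$, is possible.
\end{corollary}

\begin{proof}
Suppose that there is one. Take $\kappa=(A+3)\ln N$, $m=c_2N/\ln N-\kappa$ and $\rho=e^{-m-\kappa}$. The error is at most $2N^{-3}e^{-m}$, so Theorem~\ref{noise} applies for large $N$. It gives $N\ge(c_2/(\pi\beta)-o(1))N$, a contradiction.
\end{proof}

\section{Numerical illustration}\label{sec:ill}

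Let $\delta=0$, the case of a self-adjoint parabolic problem. Then $y_0\approx0.8261$, $D\approx0.3694$ and $A_0\approx12.98$, so that $c\approx\pi^2/(2\ln(12.98\Lambda))$ for large $\Lambda$. The table compares the exponents per node. Its last row is obtained by evaluating (\ref{y}) and (\ref{c}); these are not measured errors.

\begin{center}
\begin{tabular}{lccc}
\hline
 & $\Lambda=1$ & $\Lambda=5$ & $\Lambda=50$\\
\hline
Optimized hyperbola \cite{WT} & 1.16 & 0.63 & 0.36\\
Optimal exponent $c(0,\Lambda)$ & 2.23 & 1.18 & 0.76\\
\hline
\end{tabular}
\end{center}

For $\Lambda=1$ we recover the classical value $e^c=9.289\ldots$ of \cite{GR}. For the two intervals used in the experiments of \cite{LPS}, the optimal method needs asymptotically about half as many nodes as the optimized hyperbola, and no algorithm needs asymptotically fewer.

\end{document}
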